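\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Om}{\Omega}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gnorm}{\|g\|_{H^{-1/2}(\p\Om)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the uniform estimates for the conductivity
equation with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Kim, Lee, Shin and Yu proved that the Neumann problem for a body with a
Lipschitz inclusion of complex conductivity $k$ is well-posed when $k$ lies
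outside a compact interval of the negative axis, and that away from this
interval the solution is uniformly bounded and Lipschitz continuous in $k$.
We prove this theorem by testing the equation with two functions, the solution
itself and an extension of its restriction to the inclusion. The proof uses no
layer potentials, spectral theory or Fredholm theory, and it does not divide
the values of $k$ into cases. It applies as it stands to several inclusions
with different conductivities, under a weaker hypothesis than the original one.
As applications we obtain the uniform resolvent bounds for the
Neumann--Poincar\'e operator and the uniform boundary perturbation formula for
a small inclusion.
\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35J25 (primary),
35B45, 35B30 (secondary)}

\noindent{\footnotesize {\bf Key words}. Complex conductivity, high contrast,
Lipschitz inclusion, energy identity, extension operator, uniform estimate}

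\section{Introduction}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let
$D_1,\dots,D_M$ be Lipschitz domains whose closures are disjoint and lie in
$\Om$. Put $D=\bigcup_j D_j$ and suppose that $\Om\setminus\overline D$ is
connected. For $\bk=(k_1,\dots,k_M)\in\C^M$, let $\gamma_\bk$ equal $k_j$ in
$D_j$ and $1$ elsewhere. Given $g\in H_0^{-1/2}(\p\Om)$, where the subscript
indicates mean zero, we look for $u=u_\bk\in H^1(\Om)$ such that
\begin{equation}\label{NBP}
\nabla\cdot(\gamma_\bk\nabla u)=0\ \text{ in }\Om,\qquad
\p_\nu u=g\ \text{ on }\p\Om,\qquad \int_{\p\Om}u\,d\sigma=0 .
\end{equation}
The equation makes $u$ harmonic in $D_j$ when $k_j\ne0$. When $k_j=0$,
harmonicity in $D_j$ is, as usual, part of the definition of a solution.

The main theorem of Kang, Kim, Lee, Shin and Yu
\cite[Theorems 4.2, 4.6, 4.7]{KKLSY} concerns the case $M=1$. It provides an
interval $[a,b]\subset(-\infty,0)$ such that \eqref{NBP} is uniquely solvable
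for $k\notin[a,b]$, and
\begin{equation}\label{goal}
\|u_k\|_{H^1(\Om)}\le C\gnorm,\qquad
\|u_k-u_s\|_{H^1(\Om)}\le \frac{C\,|k-s|}{(1+|k|)(1+|s|)}\gnorm
\end{equation}
with one constant $C=C_\epsilon$ for all $k$ and $s$ in
\[
Q_\epsilon:=\{k\in\C:\ \dist(k,[a,b])>\epsilon\}.
\]
They also prove a version for $M>1$, in which the $k_j$ lie in a sector of the
upper half plane \cite[Theorems 6.3, 6.7]{KKLSY}. Our aim is to give one short
proof of both results.\footnote{Numbers of theorems refer to the arXiv version
of \cite{KKLSY}. The domains there are assumed simply connected, which we read
as having no cavities, so that $\Om\setminus\overline D$ is connected. Some
such reading is necessary. If $D\subset\Om$ are concentric spherical shells,
a radial current gives $\|\nabla u_k\|_{L^2(D)}=c/|k|$.}

For real $k\in[0,\infty]$ the uniform bound is due to Nguyen and Vogelius
\cite{NV}, who argued variationally. The proof for complex $k$ in \cite{KKLSY}
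rests on the boundedness and invertibility theory of layer potentials on
Lipschitz boundaries, and on the spectral resolution of the symmetrized
Neumann--Poincar\'e (NP) operator. It combines the Fredholm alternative, an
estimate in sectors, and perturbation arguments at $k=0$ and $k=\infty$.
Several inclusions require a further induction on $M$.

Ways of avoiding layer potentials are known. One of them starts from the
spectral representation of Bergman and Milton (see \cite{GP}), or from
Poincar\'e's variational problem \cite{KPS}. Bruno \cite{Bruno} showed that the
singularities of the effective conductivity of a matrix-particle composite lie
in an interval of the negative axis. Bonnetier, Dapogny and Triki
\cite[Sections 3--5]{BDT} split the energy space into three invariant subspaces
of the Poincar\'e variational operator and, for periodic inclusions, separate
its nontrivial spectrum from $0$ and $1$. Followed by the spectral theorem,
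this scheme can be adapted to give \eqref{goal}, and it is the shortest earlier
route known to us. It does not give the theorem for distinct $k_j$, because the
operators attached to different inclusions need not commute. Two other methods
deal with large or small contrast. These are the power series of Caloz, Dauge
and P\'eron \cite{CDP} and the $T$-coercivity of Bonnet-Ben Dhia, Ciarlet,
Zw\"olf and Chesnel \cite{BCZ,BCC}. To reach all of $Q_\epsilon$ they have to
be patched together with an estimate in sectors.

We borrow from these works the idea of comparing the energies on the two sides
of the interface by extension, and from $T$-coercivity the use of an extension
as a test function. In particular, Lemma \ref{lem:ext} below is not new. The
step that we have not found in the literature is the following. One test
function bounds the energy in $D_j$ by a multiple of $\max(1,|k_j|)^{-2}$,
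\emph{whatever the conductivities are}. In the energy identity, the term coming
from $D_j$ is then confined to a segment that starts at $0$, points in the
direction of $k_j$, and shrinks to a point as $k_j\to0$ or $k_j\to\infty$.
The problem is well-posed as soon as the sum of these segments misses $-1$, and
the distance from $-1$ controls all constants. This observation replaces the
splitting into invariant subspaces, the spectral theorem, the patching, and the
induction. Apart from elementary facts on Hilbert spaces and traces, the proof
needs only Poincar\'e's inequality and the $H^1$ extension theorem.

Section \ref{sec:apriori} contains the basic estimate, and the proof of the main
theorem ends in section \ref{sec:bvp}. The result for several inclusions is read
off in section \ref{sec:multi}. The last two sections are applications, on which
nothing earlier depends. They recover the bounds for the NP operator and the
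boundary perturbation formula of \cite{KKLSY}. We do not revisit the exact
solvability criteria which that paper gives in the free space.

\section{An a priori estimate}\label{sec:apriori}

For an open set $O$ write
\[
(u,v)_O=\int_O\nabla u\cdot\nabla\overline v\,dx,\qquad
\|u\|_O=(u,u)_O^{1/2}.
\]
The subscript is dropped when $O=\Om\setminus\overline D$. We work in the space
\[
V:=\{u\in H^1(\Om):\ \Delta u=0\text{ in }D\}/\C .
\]

\begin{lemma}\label{lem:ext}
There is $\kappa>1$, depending only on $\Om$ and $D$, such that for each $j$:
\begin{itemize}
\item[\rm(i)] $\|u\|_{D_j}\le\kappa\|u\|$ for all $u\in V$;
\item[\rm(ii)] for every harmonic $u\in H^1(D_j)$ there is $v\in V$ with
$\nabla v=\nabla u$ in $D_j$, $\nabla v=0$ in $D\setminus D_j$, and
$\|v\|\le\kappa\|u\|_{D_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be a bounded connected Lipschitz open set, and let $u\in H^1(O)$ have
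mean $c$. By Poincar\'e's inequality and the extension theorem
\cite[Chapter VI]{Stein}, $u-c$ has an extension $\tilde u$ to $\R^d$ with
$\|\tilde u\|_{H^1(\R^d)}\le C_O\|u\|_O$.

For (i) take $O=\Om\setminus\overline D$. The functions $u-c$ and $\tilde u$
have the same trace on $\p D_j$ and the first is harmonic in $D_j$, so
$\|u\|_{D_j}\le\|\tilde u\|_{D_j}\le C_O\|u\|$. For (ii) take $O=D_j$ and
$v=\eta_j\tilde u$, where $\eta_j\in C_c^\infty(\Om)$ is a fixed function equal
to $1$ on $D_j$ and to $0$ on $D\setminus D_j$.
\end{proof}

By (i) and Poincar\'e's inequality, $\|u\|$ is equivalent on $V$ to the
$H^1(\Om)$-norm of the representative with mean zero on $\p\Om$. So $V$ is a
Hilbert space with inner product $(\cdot,\cdot)$, and
\begin{equation}\label{defA}
(A_\bk u,v)=(u,v)+\sum_{j=1}^M k_j\,(u,v)_{D_j},\qquad u,v\in V,
\end{equation}
defines a bounded operator $A_\bk$ on $V$, whose adjoint is $A_{\bar\bk}$.
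Set $\rho(k):=\max(1,|k|)$ and
\begin{equation}\label{defmu}
\mu(\bk):=\min_{0\le t_1,\dots,t_M\le\kappa^2}\
\Big|\,1+\sum_{j=1}^M t_j\,\frac{k_j}{\rho(k_j)^2}\,\Big| .
\end{equation}

\begin{theorem}\label{thm:key}
If $\mu(\bk)>0$, then $A_\bk$ is invertible, and $A_\bk u=f$ implies
\begin{equation}\label{key}
\|u\|\le\frac{3\|f\|}{\mu(\bk)},\qquad
\|u\|_{D_j}\le\frac{3\kappa\|f\|}{\mu(\bk)\,\rho(k_j)}\quad(1\le j\le M).
\end{equation}
\end{theorem}

\begin{proof}
Let $u\neq0$, $f=A_\bk u$ and $R=\|u\|+\|f\|$. We first test \eqref{defA} with
the function $v$ of Lemma \ref{lem:ext} (ii), and get
\[
|k_j|\,\|u\|_{D_j}^2=|(f-u,v)|\le\kappa R\,\|u\|_{D_j}.
\]
Together with Lemma \ref{lem:ext} (i), this gives
\begin{equation}\label{inside}
\rho(k_j)\,\|u\|_{D_j}\le\kappa R .
\end{equation}
So the numbers $t_j=\rho(k_j)^2\|u\|_{D_j}^2/R^2$ are admissible in
\eqref{defmu}. We now test \eqref{defA} with $v=u$, and get
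\[
\mu(\bk)R^2\le\Big|R^2+\sum_{j}k_j\|u\|_{D_j}^2\Big|
=\big|R^2-\|u\|^2+(f,u)\big|\le 3R\,\|f\| .
\]
Hence $R\le3\|f\|/\mu(\bk)$, and \eqref{key} follows from \eqref{inside}.
In particular $A_\bk$ is injective and has closed range. Its adjoint is
injective too, since $\mu(\bar\bk)=\mu(\bk)$. So $A_\bk$ is onto.
\end{proof}

\section{The boundary value problem}\label{sec:bvp}

In the next two lemmas $M$ is arbitrary and $C$ depends only on $\Om$ and $D$.

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:well}
If $\mu(\bk)>0$, then \eqref{NBP} has exactly one solution, and
\[
\|u_\bk\|_{H^1(\Om)}\le \frac{C}{\mu(\bk)}\gnorm .
\]
\end{lemma}

\begin{proof}
Up to the normalizing constant, a solution is an element $u\in V$ such that
\[
\int_\Om\gamma_\bk\nabla u\cdot\nabla\overline v\,dx=\la g,v\ra
\quad\text{for all }v\in H^1(\Om),
\]
where the pairing is antilinear in $v$. Both sides vanish for $v\in H_0^1(D)$.
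Every $v\in H^1(\Om)$ is the sum of such a function and a function harmonic in
$D$, so it is enough to test with $v\in V$. Thus \eqref{NBP} is equivalent to
$A_\bk u=f$, where $f\in V$ is defined by $(f,v)=\la g,v\ra$. The trace theorem
gives $\|f\|\le C\gnorm$, and Theorem \ref{thm:key} applies.
\end{proof}

\subsection{Lipschitz dependence on the conductivities}

\begin{lemma}\label{lem:lip}
If $\mu(\bk)>0$ and $\mu(\bs)>0$, then
\[
\|u_\bk-u_\bs\|_{H^1(\Om)}\le\frac{C}{\mu(\bk)\mu(\bs)}
\sum_{j=1}^M\frac{|k_j-s_j|}{(1+|k_j|)(1+|s_j|)}\,\gnorm .
\]
\end{lemma}

\begin{proof}
Let $w=u_\bk-u_\bs$ and $v=A_{\bar\bs}^{-1}w$. Since
$A_\bs u_\bs=f=A_\bk u_\bk$, we have
\[
\|w\|^2=(A_\bs w,v)=\big((A_\bs-A_\bk)u_\bk,v\big)
=\sum_j(s_j-k_j)(u_\bk,v)_{D_j}.
\]
Applying the second estimate in \eqref{key} to both $u_\bk$ and $v$, we obtain
\[
\|w\|^2\le\frac{9\kappa^2\|f\|\,\|w\|}{\mu(\bk)\mu(\bs)}
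\sum_j\frac{|k_j-s_j|}{\rho(k_j)\rho(s_j)} .
\]
The lemma follows because $1+|k|\le2\rho(k)$.
\end{proof}

\subsection{Uniformity away from an interval}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $M=1$ and $[a,b]=[-\kappa^2,-\kappa^{-2}]$. Problem \eqref{NBP} has a unique
solution for every $k\in\C\setminus[a,b]$. For each $\epsilon>0$ there is
$C=C_\epsilon$ such that \eqref{goal} holds for all $k,s\in Q_\epsilon$ and all
$g\in H^{-1/2}_0(\p\Om)$.
\end{theorem}

\begin{proof}
The number $k/\rho(k)^2$ has the direction of $k$ and the modulus
$\min(|k|,|k|^{-1})$. So $\mu(k)=0$ exactly when $k$ is negative and
$\kappa^2\min(|k|,|k|^{-1})\ge1$, that is, when $k\in[a,b]$. Moreover, $\mu$ is
continuous and $\mu(k)\to1$ as $|k|\to\infty$. Hence $\inf_{Q_\epsilon}\mu>0$,
and Lemmas \ref{lem:well} and \ref{lem:lip} give the result.
\end{proof}

\section{Several inclusions}\label{sec:multi}

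For $L>0$ let
$S_L^+=\{k'+ik'':\ k''\ge0,\ k''\ge-Lk'\}$.

\begin{theorem}\label{thm:multi}
Problem \eqref{NBP} is uniquely solvable for every $\bk\in(S_L^+)^M$. There is
$C=C_L$ such that
\begin{align*}
\|u_\bk\|_{H^1(\Om)}&\le C\gnorm,\\
\|u_\bk-u_\bs\|_{H^1(\Om)}&\le
C\sum_{j=1}^M\frac{|k_j-s_j|}{(1+|k_j|)(1+|s_j|)}\,\gnorm
\end{align*}
for all $\bk,\bs\in(S_L^+)^M$. The same holds for the complex conjugate sector.
\end{theorem}

\begin{proof}
For any $\omega\in\C$ with $|\omega|=1$, multiply the expression inside the
modulus in \eqref{defmu} by $\omega$ and take the real part. This shows that
\begin{equation}\label{rot}
\mu(\bk)\ge\re\omega-\kappa^2\sum_{j:\ \re(\omega k_j)<0}
\min(|k_j|,|k_j|^{-1}).
\end{equation}
The sector $S_L^+$ is given by $0\le\arg k\le\pi-\theta$, where
$\theta=\arctan L$. For $\omega=e^{-i(\pi-\theta)/2}$ the sum in \eqref{rot} is
therefore empty, and $\mu(\bk)=\mu(\bar\bk)\ge\sin(\theta/2)$. Now apply Lemmas
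\ref{lem:well} and \ref{lem:lip}.
\end{proof}

Inequality \eqref{rot} gives more than was stated. The $k_j$ may lie in any
closed half plane $\re(\omega k)\ge0$ that has $1$ in its interior, so their
imaginary parts need not have the same sign. In addition, any of them may lie
outside this half plane, even on the negative axis, if their moduli are small
enough or large enough.

\section{The free space and the Neumann--Poincar\'e operator}\label{sec:free}

Section \ref{sec:apriori} remains valid for $\Om=\R^d$. In this case $V$
consists of the functions $u\in H^1_{\rm loc}(\R^d)$, modulo constants, which
are harmonic in $D$ and have $\nabla u\in L^2(\R^d)$. In the proof of Lemma
\ref{lem:ext} (i) we take for $O$ a large ball with $\overline D$ removed. Then
$\|u\|$ is equivalent to $\|u\|_{\R^d}$, the space $V$ is complete, and the proof
of Theorem \ref{thm:key} is unchanged.

Let $\Gamma$ be the fundamental solution of $\Delta$, and let
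$\mathbf H=\prod_jH_0^{-1/2}(\p D_j)$. We recall the standard facts that
define the NP operator \cite{AK,McLean}. For $\Phi=(\varphi_j)\in\mathbf H$,
the single layer potential
$\mathcal S[\Phi]=\sum_j\Gamma*(\varphi_j\,d\sigma)$ belongs to $V$ and is
harmonic off $\p D$. Its normal derivatives from outside and inside are
\begin{equation}\label{jump}
\p_\nu\mathcal S[\Phi]|_\pm=(\pm\tfrac12I+\K^*)[\Phi],
\end{equation}
where the NP operator $\K^*$ is bounded on $\mathbf H$. Put
$\lambda(k)=\frac{k+1}{2(k-1)}$ and
$T=\operatorname{diag}\big(1/\lambda(k_j)\big)$. Combined with the lower bound
for $\mu$ in section \ref{sec:multi}, the next result gives
\cite[Theorem 6.5]{KKLSY}.

\begin{theorem}\label{thm:NP}
If $\mu(\bk)\ge\mu_0>0$, then $I-T\K^*$ and $I-\K^*T$ are invertible on
$\mathbf H$, and the norms of their inverses are bounded in terms of $\mu_0$,
$\kappa$ and $D$.
\end{theorem}

\begin{proof}
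Taking $t_j=1$ and $t_l=0$ for $l\ne j$ in \eqref{defmu}, we see that
$|1+k_j|\ge\mu_0\rho(k_j)$. So $\|T\|\le4/\mu_0$. Let
$\Psi=(\psi_j)\in\mathbf H$. By \eqref{jump}, the equation
$(I-T\K^*)[\Phi]=\Psi$ says that $w=\mathcal S[\Phi]$ satisfies
\[
\p_\nu w|_+-k_j\,\p_\nu w|_-=\tfrac12(k_j+1)\psi_j\quad\text{on }\p D_j .
\]
The weak form of this transmission problem is
\begin{equation}\label{weakNP}
(A_\bk w,v)=-\tfrac12\sum_j(k_j+1)\la\psi_j,v\ra,\qquad v\in V .
\end{equation}
By Theorem \ref{thm:key}, \eqref{weakNP} has a unique solution $w\in V$. This
solution is harmonic off $\p D$, and the jump $\Phi$ of its normal derivative
lies in $\mathbf H$ because $\psi_j$ and $\p_\nu w|_-$ have mean zero on
$\p D_j$. The function $w-\mathcal S[\Phi]$ is harmonic in $\R^d$ with gradient
in $L^2$, hence constant. So $I-T\K^*$ is bijective.

Since $\psi_j$ has mean zero,
$|\la\psi_j,v\ra|\le C\|\Psi\|_{\mathbf H}\|v\|_{D_j}$. We take
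$v=A_{\bar\bk}^{-1}w$ in \eqref{weakNP} and use \eqref{key} to get
\[
\|w\|^2\le C\|\Psi\|_{\mathbf H}\sum_j\rho(k_j)\|v\|_{D_j}
\le C\|\Psi\|_{\mathbf H}\|w\| .
\]
The trace theorem for normal derivatives now gives
$\|\Phi\|_{\mathbf H}\le C\|w\|\le C\|\Psi\|_{\mathbf H}$. For the second
operator, use the identity $(I-\K^*T)^{-1}=I+\K^*(I-T\K^*)^{-1}T$.
\end{proof}

\section{Uniformity of the boundary perturbation formula}\label{sec:asymp}

Let $M=1$ and $D=z+\delta B$, where $B\ni0$ is a bounded Lipschitz domain with
connected exterior, and suppose that $\dist(D,\p\Om)\ge c_0>0$. Let $U=u_1$ be
the potential without inclusion. Let $N$ be the Neumann function of $\Om$, so
that $\Delta_xN(x,y)=-\delta_y$, $\p_{\nu_x}N=-|\p\Om|^{-1}$, and $N(\cdot,y)$
has mean zero on $\p\Om$. For $x\in\p\Om$ the function $N(x,\cdot)$ is harmonic
in $\Om$, and it is bounded on compact sets uniformly in $x$. The latter holds
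because $N(\cdot,y)+\Gamma(\cdot-y)$ is harmonic with bounded Neumann data, and
on a Lipschitz domain such data control the H\"older norm of the normalized
solution on $\overline\Om$ \cite{Nittka}.

For $x\in\p\Om$ consider the harmonic polynomials
\[
U_p(y)=\sum_{|\alpha|=p}\frac{\p^\alpha U(z)}{\alpha!}\,y^\alpha,\qquad
N_q(y)=\sum_{|\beta|=q}\frac{\p_z^\beta N(x,z)}{\beta!}\,y^\beta,
\]
and define the error $E_k(x)$ by
\begin{equation}\label{expansion}
u_k(x)-U(x)=-\sum_{\substack{p,q\ge1\\ p+q\le d+1}}\delta^{p+q+d-2}
\int_{\p B}N_q\,\big(\lambda(k)I-\K_{\p B}^*\big)^{-1}[\p_\nu U_p]\,d\sigma
+E_k(x),
\end{equation}
the sum being zero if $k=1$. When $U_p$ and $N_q$ are written out, this is the
expansion of Ammari and Kang in generalized polarization tensors (see
\cite{AK}). The following is \cite[Theorem 5.1]{KKLSY}, whose proof is omitted
there.

\begin{theorem}
There is $\delta_0>0$ such that, for $\delta\le\delta_0$, the interval $[a,b]$
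can be chosen to depend on $B$ alone, and
\[
\|E_k\|_{L^\infty(\p\Om)}\le C\delta^{2d}\gnorm
\qquad\text{for all }k\in Q_\epsilon,
\]
where $C$ depends only on $\epsilon$, $B$, $\Om$ and $c_0$.
\end{theorem}

\begin{proof}
Fix a ball $G\supset\overline B$ centered at $0$, and choose $\delta_0$ so that
$\delta_0G$ has radius $c_0/2$. Apply Lemma \ref{lem:ext} to $B\subset G$. Its
inequalities are invariant under translation and dilation, and the function $v$
built in its proof has compact support in $G$. Therefore one constant $\kappa$
serves for all $z$ and all $\delta\le\delta_0$, both in $X=\Om$ and in $X=\R^d$.
Let $k\in Q_\epsilon$ and $\gnorm=1$. Interior estimates bound the derivatives
of $U$ and $N(x,\cdot)$ on $z+\delta_0G$.

For harmonic $h\in H^1(D)$, let $w=w_X[h]\in V$ solve
$(A_kw,v)=(1-k)(h,v)_D$ for all $v\in V$. Put $F_X[h]=(k-1)\nabla(h+w)$ in $D$
and $F_X[h]=0$ elsewhere. The equation for $w$ then reads
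\begin{equation}\label{div}
\Delta w=-\nabla\cdot F_X[h]\ \text{ in }X,\qquad
\p_\nu w=0\ \text{ on }\p X .
\end{equation}
If $\tilde h$ is the extension of $h$ from Lemma \ref{lem:ext} (ii), then
$A_k(\tilde h+w)=A_1\tilde h$ and $\|A_1\tilde h\|\le2\kappa\|h\|_D$. So
\eqref{key} gives
\begin{equation}\label{F}
\|F_X[h]\|_{L^2(D)}\le C\|h\|_D .
\end{equation}
Since $u_k-U=w_\Om[U]$, it follows from \eqref{div} that
\begin{equation}\label{green}
u_k(x)-U(x)=-\int_DF_\Om[U](y)\cdot\nabla_yN(x,y)\,dy,\qquad x\in\p\Om .
\end{equation}

We next pass from $F_\Om$ to $F_{\R^d}$. By \eqref{div}, the function
$w=w_{\R^d}[U]$ equals $-\nabla\cdot(\Gamma*F_{\R^d}[U])$ up to a constant.
Hence $|\nabla w|\le C\|F_{\R^d}[U]\|_{L^1}\le C\delta^d$ on $\p\Om$, by
\eqref{F}, and $\p_\nu w$ has mean zero there. Let $H$ be harmonic in $\Om$ with
$\p_\nu H=\p_\nu w$ on $\p\Om$. Then $\|H\|_\Om\le C\delta^d$, and interior
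estimates give $\|H\|_D\le C\delta^{3d/2}$. From \eqref{div} we see that
$w-H=w_\Om[U+H]$, and so
\[
F_{\R^d}[U]=F_\Om[U]+F_\Om[H].
\]
Since $\|N(x,\cdot)\|_D\le C\delta^{d/2}$, we conclude from \eqref{F} and
\eqref{green} that
\[
u_k(x)-U(x)=-m\big(U,N(x,\cdot)\big)+O(\delta^{2d}),\qquad
m(h,h'):=\int_DF_{\R^d}[h]\cdot\nabla h'\,dy .
\]

The form $m$ is bilinear and $|m(h,h')|\le C\|h\|_D\|h'\|_D$. Expand both
arguments about $z$ up to degree $d$. A term of degree $p\ge1$ has seminorm
$\|\cdot\|_D$ at most $C\delta^{p-1+d/2}$, and the remainder, which is harmonic,
obeys this bound with $p=d+1$. Thus the pairs of degrees with $p+q\ge d+2$
contribute $O(\delta^{2d})$.

It remains to identify the other pairs. By \eqref{div}, $w=w_{\R^d}[h]$ is the
single layer potential of $\varphi=(k-1)\p_\nu(h+w)|_-$. By \eqref{jump},
$(\lambda(k)I-\K^*)[\varphi]=\p_\nu h$, and by Green's formula,
$m(h,h')=\int_{\p D}h'\varphi\,d\sigma$. Taking $h=U_p(\cdot-z)$ and
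$h'=N_q(\cdot-z)$ and rescaling $D$ to $B$, we obtain the terms of
\eqref{expansion}.
\end{proof}

\end{document}
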